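\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sb}{\overline{S}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definiz}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title{Postnikov invariants and the graded cobordism group\\ of codimension-one immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funar and Gini gave a cohomological formula for the graded cobordism group of codimension-one immersions in a closed manifold $M$ of dimension $n\leq7$. We give a short proof by computing the first Postnikov invariants of the suspension spectrum of $\RP^\infty$. The formula needs exactly one correction: if $n=7$ and $\bar w_4(M)\neq0$, its last factor must be replaced by a quotient of half the order. We also determine the factor of degree two without any homological hypothesis.
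\end{abstract}

\tableofcontents

\section{Introduction}

Immersions of closed $(n-1)$-manifolds in a closed $n$-manifold $M$, taken up to cobordism in $M\times I$, form an abelian group $N(M)$. By the work of Wells and Vogel \cite{Wel,Vog} it is the group of stable maps from $M$ to $\RP^\infty$. The first groups $P_k=N(S^k)$ were found by Liulevicius \cite{Liu}. For 3-manifolds $N(M)$ was determined by Benedetti and Silhol \cite{BS} in the orientable case and by Gini \cite{Gin} in the non-orientable one.

Funar and Gini \cite{FG} filter $N(M)$ by the subgroups $F^k$ of immersions which can be moved off the $(k-1)$-skeleton by a cobordism. Their main theorem states that, for $n\leq7$, the associated graded group is
\begin{equation}\label{formula}
gr^*N(M)=H^1(M,P_1)\times EH^2(M)\times H^3(M,P_3)\times\dots\times H^n(M,P_n),
\end{equation}
where $EH^2(M)\subseteq H^2(M,P_2)$ consists of the classes realized by immersions (definition~\ref{def}). They compute $EH^2(M)$ for $n\leq4$, and for orientable $M$ with $\mathrm{Ext}(H_3(M,\Z),\Z/8)=0$. Their proof modifies immersions and cobordisms cube by cube in a cubulation and follows the successive obstructions. We know of no later proof.

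We show that (\ref{formula}) follows quickly from the vanishing of $\Sq^r$ on classes of degree less than $r$ in a space. The argument also reveals an exception to (\ref{formula}) in dimension 7. Let $\iota:H^4(M,\Z/2)\to H^4(M,\Z/8)$ be induced by the inclusion of coefficients, and let $\bar w_4(M)$ be the fourth Stiefel--Whitney class of the stable normal bundle. All the groups involved are additive over components, so we take $M$ connected.

\begin{teo}\label{main}
Let $M$ be a closed connected $n$-manifold, $n\leq7$.
\begin{enumerate}
\item Formula (\ref{formula}) holds, degree by degree, unless $n=7$ and $\bar w_4(M)\neq0$. In particular it holds whenever $n\leq6$ or $M$ is orientable.
\item If $n=7$ and $\bar w_4(M)\neq0$, it holds with the last factor $H^7(M,P_7)\cong\Z/2\oplus\Z/2$ replaced by $\Z/2$.
\item In all cases $EH^2(M)=\{x\in H^2(M,P_2);\ \iota(x\cup x)=0\}$. In particular
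\[
EH^2(M)=\begin{cases}
H^2(M,P_2)&\text{if $n\leq3$, or $n=4$ and $M$ is non-orientable,}\\
\{x;\ x\cup x=0\}&\text{if $n=4$ and $M$ is orientable,}\\
\{x;\ x\cup x=0\}&\text{if }\mathrm{Ext}(H_3(M,\Z),\Z/8)=0.
\end{cases}
\]
\end{enumerate}
\end{teo}

\noindent The second case occurs for $M=\RP^4\times\RP^2\times S^1$ (example~\ref{counter}). Thus the theorem of \cite{FG} is false as stated, and we prove it for every manifold for which it is true. Remark~\ref{gap} locates the step of \cite{FG} which fails.

\medskip
\noindent{\bf A sketch of proof}. In section~\ref{postnikov} we compute the Postnikov invariants of $\Sigma^\infty\RP^\infty$ with coefficients in $P_k$, $k\leq6$. All but one vanish on every space. The remaining one is $\iota(x\cup x)$, which vanishes on suspensions. In section~\ref{filtration} we identify $F^k$ with the Postnikov filtration, and in section~\ref{computations} one exact sequence gives all the factors of degree at most 6. This settles $n\leq6$. Section~\ref{top} treats the factor of degree 7, using two classical facts about the stable stems: the Kahn--Priddy theorem and the injectivity of the $e$-invariant on $\pi_7^s$. We use no result of \cite{FG}, and none of the theorems on multiple points or on representing homology classes by submanifolds which are quoted there.

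The filtration and the invariants $\chi^k$ below are those of \cite{FG}, where $\CP^2$ already serves as the test case for the obstruction in degree 4. Describing the Atiyah--Hirzebruch differentials by Postnikov invariants goes back to Maunder \cite{Mau}. Corollary~\ref{vanishing} replaces the counts of multiple points in \cite{FG}; the link between such counts and Steenrod squares in mapping cones is due to Eccles \cite{Ecc}. The fibre of the Kahn--Priddy map is familiar from Kuhn's work on the Whitehead conjecture \cite{Kuh}; we compute directly the little we need of it.

\section{The groups $P_k$ and their Postnikov invariants}\label{postnikov}

Spaces are pointed CW complexes, identified with their suspension spectra, and $\{X,T\}$ is the group of homotopy classes of maps of spectra. Homology and cohomology are reduced, with coefficients $\Z/2$ unless others are displayed. Put $E=\Sigma^\infty\RP^\infty$ and let $t_j$ generate $H^j(E)$. The groups $P_k=\pi_kE$ are as follows \cite{Liu}. The last row gives the 2-primary stable stems \cite{Tod}.

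\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$k$&1&2&3&4&5&6&7\\ \hline
$P_k$&$\Z/2$&$\Z/2$&$\Z/8$&$\Z/2$&$0$&$\Z/2$&$\Z/16\oplus\Z/2$\\ \hline
${}_2\pi_k^s$&$\Z/2$&$\Z/2$&$\Z/8$&$0$&$0$&$\Z/2$&$\Z/16$\\ \hline
\end{tabular}
\end{center}

\noindent Recall that $\Sq^2$ and $\Sq^4$ are non-zero in the mapping cones of the Hopf maps $\eta\in\pi^s_1$ and $\nu\in\pi^s_3$ respectively, and that $\eta^2$ generates $\pi_2^s$.

\subsection{A review of Postnikov towers}

For a connective spectrum $T$, let $p_k:T\to T[k]$ be the map which kills the homotopy groups above degree $k$. Its cofibre is $(k+1)$-connected. Hence $H^j(T[k])=H^j(T)$ for $j\leq k$, and we give corresponding classes the same name. For the same reason $p_k:\{X,T\}\to\{X,T[k]\}$ is onto if $\dim X\leq k+1$, and bijective if $\dim X\leq k$.

The Postnikov invariant $\kappa_k\in H^{k+1}(T[k-1],\pi_kT)$ fits in a cofibre sequence
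\[
\Sigma^kH(\pi_kT)\xrightarrow{j_k}T[k]\longrightarrow T[k-1]\xrightarrow{\kappa_k}\Sigma^{k+1}H(\pi_kT),
\]
where $H(\pi)$ is the Eilenberg--MacLane spectrum. Since $H^{k+1}(\Sigma X,\pi)=H^k(X,\pi)$, one obtains the exact sequence
\begin{multline}\label{exact}
\{\Sigma X,T[k-1]\}\xrightarrow{\kappa_k}H^k(X,\pi_kT)\xrightarrow{j_k}\{X,T[k]\}\\
\longrightarrow\{X,T[k-1]\}\xrightarrow{\kappa_k}H^{k+1}(X,\pi_kT).
\end{multline}
We shall recognize Postnikov invariants by the following standard fact.

\begin{lem}\label{recognition}
If $\pi_kT=\Z/2$, then any non-zero class of $H^{k+1}(T[k-1])$ which vanishes in $H^{k+1}(T)$ equals $\kappa_k$.
\end{lem}

\begin{proof}
Such a class comes from the cofibre of $p_{k-1}$. This cofibre is $k$-connected with $\pi_{k+1}=\Z/2$. Its only non-zero class of degree $k+1$ is therefore the fundamental class, which restricts to $\kappa_k$ by definition.
\end{proof}

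\subsection{The tower of $\RP^\infty$ in low dimension}

\begin{lem}\label{elements}
There are $a_1\in P_1$ and $a_3\in P_3$ with $a_j^*t_j\neq0$. Moreover $a_1\eta^2\neq0$, so that $a_1\eta$ generates $P_2$.
\end{lem}

\begin{proof}
Let $a_1$ be the bottom cell. In total degree 3 the spectral sequence $H_p(\RP^\infty,\pi^s_q)\Rightarrow P_{p+q}$ consists of three groups of order 2, for $p=1,2,3$. As $P_3$ has order 8, all three survive. For $p=1$ this says that $a_1\eta^2\neq0$. For $p=3$ it says that some $a_3\in P_3$ has Hurewicz image $[\RP^3]$.
\end{proof}

\begin{prop}\label{invariants}
The Postnikov invariants of $E$ satisfy
\[
\kappa_1=\kappa_5=0,\quad \kappa_2=\Sq^2t_1,\quad \kappa_4=\Sq^4t_1,\quad \kappa_6=\Sq^4t_3,\quad \kappa_3j_2=\iota\,\Sq^2 .
\]
\end{prop}

\begin{proof}
We have $\kappa_1=\kappa_5=0$ because $E[0]$ and $P_5$ are trivial.

Let $(j,r,h)$ be one of $(1,2,\eta)$, $(1,4,\nu)$, $(3,4,\nu)$, and put $k=j+r-1$. The class $\Sq^rt_j\in H^{k+1}(E[k-1])$ vanishes in $E$, since $\RP^\infty$ is a space and $r>j$. On the other hand $\pi_kE[k-1]=0$, so $p_{k-1}a_j$ extends to a stable map $S^j\cup_he^{k+1}\to E[k-1]$. This map pulls $t_j$ back to the bottom class, on which $\Sq^r$ is non-zero. Thus $\Sq^rt_j\neq0$ in $E[k-1]$, and it equals $\kappa_k$ by lemma~\ref{recognition}.

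The integral homology of $\Sigma^2H(\Z/2)$ is $0$ in degree 3 and $\Z/2$ in degree 4 \cite{EM}. Hence $H^4(\Sigma^2H(\Z/2),\Z/8)$ has order 2, and it suffices to see that $\iota\,\Sq^2$ and $\kappa_3j_2$ are both non-zero. Evaluate them on the generator $x$ of $H^2(\CP^2)$. Clearly $\iota(x\cup x)\neq0$. If $\kappa_3j_2x=0$, then $j_2x$ lifts to a map from $\CP^2=S^2\cup_\eta e^4$ to $E[3]$ which restricts to $a_1\eta$ on $S^2$. This contradicts $a_1\eta^2\neq0$.
\end{proof}

\begin{coroll}\label{vanishing}
Let $X$ be a connected space, $1\leq k\leq6$ and $f\in\{X,E[k-1]\}$. If $k\neq3$, or if $X$ is a suspension, then $\kappa_kf=0$.
\end{coroll}

\begin{proof}
For $k=2,4,6$ the class $\kappa_kf=\Sq^r(f^*t_j)$ vanishes because $r>j$. Let $k=3$. The image of $f$ in $\{X,E[1]\}=H^1(X)$ is classified by a map $s:X\to\RP^\infty$. By (\ref{exact}) we can write $f=p_2s+j_2x$ with $x\in H^2(X)$. As $\kappa_3p_2=0$, we get $\kappa_3f=\iota(x\cup x)$, and cup products vanish in a suspension.
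\end{proof}

\section{The filtration and the cohomological invariants}\label{filtration}

We use the Pontryagin--Thom theorem in the following form \cite{Wel,Vog,KS}. For a manifold $U$ without boundary, the cobordism group of codimension-one immersions of closed manifolds in $U$ is $\{U^+,E\}$, where $U^+$ is the one-point compactification. Open inclusions correspond to collapse maps, and transverse intersection with a properly embedded submanifold corresponds to restriction. Since $\pi_0E=0$, this gives $N(M)=\{M,E\}$.

Fix a smooth cellular decomposition of $M$, with skeleta $M_k$.

\begin{definiz}[\cite{FG}]\label{def}
For $k\geq1$, call an immersion $f$ {\em $k$-admissible} if it misses $M_{k-1}$, and let $F^k\subseteq N(M)$ be the subgroup of classes of such immersions. In general position, $f$ cuts each oriented $k$-cell in an element of $P_k$. This defines a cocycle, as the next proof shows, whose class is written $\chi^k_f\in H^k(M,P_k)$. The set of all these classes is $EH^k(M)$. Finally $gr^kN(M)=F^k/F^{k+1}$.
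\end{definiz}

\begin{prop}\label{graded}
The subgroup $F^k$ is the kernel of $p_{k-1}:N(M)\to\{M,E[k-1]\}$, and $p_k$ induces an isomorphism
\[
gr^kN(M)\cong\im p_k\cap\im j_k\subseteq\{M,E[k]\}.
\]
If $j_k$ is injective on $H^k(M,P_k)$, then $EH^k(M)=j_k^{-1}(\im p_k)$ and $\chi^k$ induces an isomorphism $gr^kN(M)\cong EH^k(M)$.
\end{prop}

\begin{proof}
Taking $U=M\setminus M_{k-1}$ shows that $F^k$ is the image of $\{M/M_{k-1},E\}$, that is, the group of maps which are null on $M_{k-1}$. Since $M/M_{k-1}$ is $(k-1)$-connected, $p_{k-1}$ kills $F^k$. Conversely, a map killed by $p_{k-1}$ factors through the $(k-1)$-connected fibre of $E\to E[k-1]$, so it is null on $M_{k-1}$. It follows that $gr^kN(M)\cong p_k(F^k)$, which is $\im p_k\cap\im j_k$ by (\ref{exact}).

A $k$-admissible immersion $f$ gives a map $M/M_{k-1}\to E\to E[k]$. By (\ref{exact}) this is the image under $j_k$ of an element of $H^k(M/M_{k-1},P_k)$, that is, of a cellular $k$-cocycle of $M$. The value of the cocycle on a cell $e^k$ is the restriction of the map to the sphere $e^k/\partial e^k$, which is the class of $f\cap e^k$. Hence $p_k[f]=j_k\chi^k_f$, and the last assertion follows.
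\end{proof}

\section{Explicit computations up to degree 6}\label{computations}

\begin{prop}\label{low}
Let $n\leq7$ and $1\leq k\leq6$. Then $gr^kN(M)\cong EH^k(M)$, and
\[
EH^k(M)=H^k(M,P_k)\quad(k\neq2),\qquad EH^2(M)=\{x;\ \iota(x\cup x)=0\}.
\]
\end{prop}

\begin{proof}
Consider (\ref{exact}) with $X=M$ and $T=E$. Its first map is zero, by corollary~\ref{vanishing} applied to $\Sigma M$. So $j_k$ is injective, and by proposition~\ref{graded} it remains to find $j_k^{-1}(\im p_k)$.

The map $p_6$ is onto because $n\leq7$. By corollary~\ref{vanishing} applied to $M$, the last map of (\ref{exact}) is zero for $k=6,5,4$. Hence $p_5$, $p_4$ and $p_3$ are onto as well. So is $p_1$, because every class in $H^1(M)$ is classified by a map to $\RP^\infty$. Finally, since $p_3$ is onto, $j_2x$ lies in $\im p_2$ exactly when it lifts to $E[3]$. This happens exactly when $\kappa_3j_2x=\iota(x\cup x)$ is zero.
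\end{proof}

The special cases in part 3 of theorem~\ref{main} follow at once. If $n\leq3$, the target of $\iota$ is zero. If $n=4$ and $M$ is non-orientable, then $H^4(M,A)=A/2A$ naturally in $A$, so $\iota=0$. If $\mathrm{Ext}(H_3(M,\Z),\Z/8)=0$, then $H_3(M,\Z)$ has no 2-torsion, and by universal coefficients $\iota$ is the injection
\[
\mathrm{Hom}(H_4(M,\Z),\Z/2)\longrightarrow\mathrm{Hom}(H_4(M,\Z),\Z/8).
\]
This covers orientable 4-manifolds, where $H_3(M,\Z)\cong H^1(M,\Z)$ is free.

Since $F^{n+1}=0$, theorem~\ref{main} is now proved except for the factor $gr^7N(M)=F^7$ when $n=7$.

\section{The top degree on 7-manifolds}\label{top}

Let $n=7$ and let $q:M\to S^7$ collapse the complement of a ball. Now $p_7$ is bijective, so $F^7$ is identified with $\im j_7$. By naturality $q^*:P_7\to N(M)$ is the composite of the surjections
\begin{equation}\label{ball}
P_7=H^7(S^7,P_7)\longrightarrow H^7(M,P_7)\xrightarrow{j_7}F^7 .
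\end{equation}
The first has kernel $0$ if $M$ is orientable, and $2P_7$ if it is not. We must compare this with
\[
K=\{\alpha\in P_7;\ \alpha q=0\},
\]
the group of immersions in a ball which are null-cobordant in $M$.

Let $\Sb$ be the 2-primary summand of the fibre of $S^0\to H(\Z)$, so that $\pi_k\Sb={}_2\pi_k^s$ for $k\geq1$ and $\pi_k\Sb=0$ otherwise. The Kahn--Priddy theorem (\cite{KP,AdKP}; see \cite{Bal} for a short proof) provides a map $\lambda:E\to\Sb$ such that the map of spaces $\Omega^\infty\lambda$ has a right homotopy inverse. Thus $\{X,E\}\to\{X,\Sb\}$ is onto for every space $X$. Let $L$ be the fibre of $\lambda$. Applying this to $X$ and to $\Sigma X$ gives the exact sequence
\begin{equation}\label{KP}
0\longrightarrow\{X,L\}\longrightarrow\{X,E\}\longrightarrow\{X,\Sb\}\longrightarrow0 .
\end{equation}
By the table of section~\ref{postnikov}, the only non-zero homotopy groups of $L$ up to degree 7 are $\pi_4L=\Z/2$ and $\pi_7L=\Z/2$. Let $z\in P_7$ be the image of the generator of $\pi_7L$. We treat separately the quotient ${}_2\pi_7^s=P_7/\{0,z\}$ and the element $z$.

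\subsection{The stable stem}

For $\beta\in\pi_7^s=\Z/240$ let $C_\beta=S^0\cup_\beta e^8$. We recall two facts. First, the generator of $\pi_7^s$ has Hopf invariant one, so $\Sq^8$ is non-zero in $C_\beta$ whenever $\beta\notin2\pi_7^s$. Second, there is a class $\xi\in\widetilde{KO}(C_\beta)$ restricting to $1$ on $S^0$, and
\[
e(\beta)=\langle ch_4(\xi\otimes\C),e^8\rangle\in\Q/\Z
\]
defines an injective homomorphism on $\pi_7^s$ \cite[\S7]{AdJ}.

\begin{lem}\label{stem}
Let $\beta\in{}_2\pi_7^s$ satisfy $\beta q=0$ in $\{M,S^0\}$. Then $\beta$ is divisible by 2. If $M$ is orientable, then $\beta=0$.
\end{lem}

\begin{proof}
By the cofibre sequence $C_\beta\to S^8\to S^1$, the map $\Sigma q$ lifts to a stable map $g:\Sigma M\to C_\beta$. Then $g^*$ is injective on $H^8(C_\beta)$, and it is zero on $H^0(C_\beta)$ because $\Sigma M$ is connected. So $\Sq^8$ vanishes in $C_\beta$, and $\beta$ is divisible by 2.

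Let $M$ be orientable. The class $g^*\xi$ is the stable class of a real vector bundle $W$ on $\Sigma M$. Cup products vanish on $\Sigma M$, so Newton's formula and the Whitney formula give
\[
ch_4(W\otimes\C)=-\tfrac16\,c_4(W\otimes\C),\qquad c_4(W\otimes\C)\equiv w_4(W)^2=0\pmod 2 .
\]
Hence $ch_4(W\otimes\C)$ takes a value in $\frac13\Z$ on the fundamental class of $\Sigma M$. Since $g$ has degree $\pm1$ on the top cell, $3e(\beta)=0$. But $\beta$ is 2-primary and $e$ is injective, so $\beta=0$.
\end{proof}

\subsection{The remaining element of order two}

We have $L[6]=\Sigma^4H(\Z/2)$, so the Postnikov invariant $\kappa_7$ of $L$ is a Steenrod operation of degree 4.

\begin{lem}\label{fibre}
This operation is $\Theta=\Sq^4+\Sq^3\Sq^1$.
\end{lem}

\begin{proof}
For $i\geq1$ we have $H^i(\Sb)=H^{i+1}(H(\Z))$, compatibly with Steenrod operations. The latter group has as a basis the admissible monomials of degree $i+1$ not ending in $\Sq^1$ \cite{Ser}. Let $y\in H^1(\Sb)$ correspond to $\Sq^2$. Then $\Sq^4y\neq0$, while $\Sq^2y=0$ because $\Sq^2\Sq^2=\Sq^3\Sq^1$. Also $\lambda^*y=t_1$, because $\lambda$ is an isomorphism on $\pi_1$. Consider the exact sequence
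\[
H^i(\Sb)\xrightarrow{\lambda^*}H^i(E)\longrightarrow H^i(L)\xrightarrow{\delta}H^{i+1}(\Sb)\xrightarrow{\lambda^*}H^{i+1}(E).
\]
As $\lambda^*\Sq^4y=\Sq^4t_1=0$, we have $\Sq^4y=\delta v$, where $v$ is the generator of $H^4(L)=\Z/2$. The Adem relations
\[
\Sq^4\Sq^4=\Sq^7\Sq^1+\Sq^6\Sq^2,\qquad \Sq^3\Sq^1\Sq^4=\Sq^3\Sq^5=\Sq^7\Sq^1
\]
give $\delta(\Theta v)=\Theta\,\Sq^4y=\Sq^6\Sq^2y=0$. Now $\delta$ is injective on $H^8(L)$, because $t_8=\Sq^4\Sq^2\Sq^1t_1$ lies in the image of $\lambda^*$. So $\Theta v=0$ in $L$. Since $\Theta v\neq0$ in $L[6]$, lemma~\ref{recognition} applies.
\end{proof}

\begin{lem}\label{z}
We have $z\in K$ if and only if $\bar w_4(M)\neq0$. This never happens for orientable $M$.
\end{lem}

\begin{proof}
By (\ref{KP}) we may test the vanishing of $zq$ in $\{M,L\}=\{M,L[7]\}$. There it is the image under $j_7$ of the generator of $H^7(M)$. By (\ref{exact}) and lemma~\ref{fibre}, it vanishes exactly when $\Theta:H^3(M)\to H^7(M)$ is non-zero.

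The operation $\Theta$ is the component of degree 4 of the inverse of the total square,
\[
\Sq^{-1}=1+\Sq^1+\Sq^2+\Sq^2\Sq^1+(\Sq^4+\Sq^3\Sq^1)+\cdots .
\]
The total Wu class $V$ of $M$ satisfies $\Sq\,V=w(M)$ and $\langle\Sq\,u,[M]\rangle=\langle Vu,[M]\rangle$ for all $u$ \cite[\S11]{MS}. Taking $u=\Sq^{-1}(\bar wx)=V^{-1}\Sq^{-1}x$ gives the classical formula $\Theta x=\bar w_4x$ for $x\in H^3(M)$. The first claim follows by Poincar\'e duality.

For $x\in H^3(M)$ we also have $\Sq^4x=0$, so $\Theta x=\Sq^1(\Sq^2\Sq^1x)=w_1\cdot\Sq^2\Sq^1x$. This is zero if $M$ is orientable.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{main}]
If $\alpha\in K$, then lemma~\ref{stem} applies to $\beta=\lambda\alpha$. For orientable $M$ this gives $K\subseteq\{0,z\}$, so $K=0$ by lemma~\ref{z}. By (\ref{ball}) we conclude that $F^7\cong H^7(M,P_7)$.

For non-orientable $M$, lemma~\ref{stem} and (\ref{ball}) give
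\[
2P_7\ \subseteq\ K\ \subseteq\ \lambda_*^{-1}(2\cdot{}_2\pi_7^s)=2P_7+\{0,z\}.
\]
By the table, the outer groups have index 4 and 2 in $P_7$. If $\bar w_4(M)=0$, then $z\notin K$, so $K=2P_7$ and $F^7\cong H^7(M,P_7)$. If $\bar w_4(M)\neq0$, then $z\in K$ and $F^7\cong\Z/2$.
\end{proof}

\begin{ex}\label{counter}
Let $M=\RP^4\times\RP^2\times S^1$, and let $a,b,c$ be the classes of degree one coming from the three factors. Then $\bar w(M)=(1+a)^3(1+b)$, so $\bar w_4(M)=a^3b\neq0$. One can also check directly that
\[
\Theta(abc)=\Sq^3\bigl((a^2b+ab^2)c\bigr)=a^4b^2c\neq0 .
\]
The finite group $N(M)$ therefore has half the order of the right-hand side of (\ref{formula}).
\end{ex}

\begin{oss}\label{gap}
In \cite[\S6.2]{FG} the cobordism invariance of $\chi^k$ in $H^k(M,P_k)$ is obtained by realizing certain cocycles by immersions in $M\times(0,1)$. The vanishing theorem invoked there concerns obstructions with coefficients in $P_s$, and assumes that the parity of the number of $s$-tuple points is an isomorphism $P_s\to\Z/2$. For $n=7$ the cylinder has dimension 8 and the last obstruction has coefficients in $P_7$, for which this assumption fails.
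\end{oss}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AdJ} J.~F. Adams, {\em On the groups $J(X)$. IV}, Topology {\bf 5} (1966), 21--71.

\bibitem{AdKP} J.~F. Adams, {\em The Kahn--Priddy theorem}, Proc. Cambridge Philos. Soc. {\bf 73} (1973), 45--55.

\bibitem{Bal} W.~Balderrama, {\em Kahn--Priddy theorems via the norm}, arXiv:2604.12679.

\bibitem{BS} R.~Benedetti and R.~Silhol, {\em Spin and Pin$^-$ structures, immersed and embedded surfaces and a result of Segre on real cubic surfaces}, Topology {\bf 34} (1995), 651--678.

\bibitem{Ecc} P.~J. Eccles, {\em Codimension one immersions and the Kervaire invariant one problem}, Math. Proc. Cambridge Philos. Soc. {\bf 90} (1981), 483--493.

\bibitem{EM} S.~Eilenberg and S.~MacLane, {\em On the groups $H(\Pi,n)$. II}, Ann. of Math. {\bf 60} (1954), 49--139.

\bibitem{FG} L.~Funar and R.~Gini, {\em The graded cobordism group of codimension-one immersions}, arXiv:math/0104037. Statements and section numbers refer to this version.

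\bibitem{Gin} R.~Gini, {\em Cobordism of immersions of surfaces in non-orientable 3-manifolds}, Manuscripta Math. {\bf 104} (2001), 49--69.

\bibitem{KP} D.~S. Kahn and S.~B. Priddy, {\em Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. {\bf 78} (1972), 981--987.

\bibitem{KS} U.~Koschorke and B.~Sanderson, {\em Self-intersections and higher Hopf invariants}, Topology {\bf 17} (1978), 283--290.

\bibitem{Kuh} N.~J. Kuhn, {\em A Kahn--Priddy sequence and a conjecture of G.~W. Whitehead}, Math. Proc. Cambridge Philos. Soc. {\bf 92} (1982), 467--483.

\bibitem{Liu} A.~Liulevicius, {\em A theorem in homological algebra and stable homotopy of projective spaces}, Trans. Amer. Math. Soc. {\bf 109} (1963), 540--552.

\bibitem{Mau} C.~R.~F. Maunder, {\em The spectral sequence of an extraordinary cohomology theory}, Proc. Cambridge Philos. Soc. {\bf 59} (1963), 567--574.

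\bibitem{MS} J.~W. Milnor and J.~D. Stasheff, Characteristic Classes, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{Ser} J.-P. Serre, {\em Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. {\bf 27} (1953), 198--232.

\bibitem{Tod} H.~Toda, Composition Methods in Homotopy Groups of Spheres, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{Vog} P.~Vogel, {\em Cobordisme d'immersions}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 317--358.

\bibitem{Wel} R.~Wells, {\em Cobordism groups of immersions}, Topology {\bf 5} (1966), 281--294.

\end{thebibliography}
\end{small}
\end{document}
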